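\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Anisotropic Coulomb energies]{Anisotropic Coulomb energies: \\ bounded and unbounded equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

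\begin{document}

\begin{abstract}
We ask whether the equilibrium measure of an anisotropic Coulomb kernel with smooth, strictly positive Fourier transform must have bounded density. The answer is no. In the plane we construct such a kernel, and a smooth confining potential, for which the density blows up like a power. In every dimension $n\geq2$, the same construction gives minimizing maps into a half-space, for a uniformly convex energy with constant coefficients, that are not of class $C^{1,1}$. When the anisotropy is weak, we prove in all dimensions that the density is bounded, the potential is of class $C^{1,1}$, and the free boundary obeys Caffarelli's alternative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to decide whether the basic regularity theorems for the obstacle problem survive when the Newtonian kernel is replaced by an anisotropic kernel of the same homogeneity.

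To state the problem, let $n\geq 2$, and let $\Psi$ be a smooth, even, strictly positive function on $\partial B_1$, extended with homogeneity zero. The associated Coulomb kernel $W$ is given by
\begin{equation}\label{eq:W}
\widehat W(\xi)=\frac{\Psi(\xi)}{|\xi|^2}.
\end{equation}
It is homogeneous of degree $2-n$ if $n\geq3$, and it is the sum of $-c\log|x|$ and a function of degree zero if $n=2$. Given a confining potential $V$, the \emph{equilibrium measure} is the probability measure that minimizes
\begin{equation}\label{eq:energy}
\iint W(x-y)\,d\mu(x)\,d\mu(y)+2\int V\,d\mu .
\end{equation}
After a constant is added to $V$, it satisfies
\begin{equation}\label{eq:main}
w:=W*\mu+V\geq 0,\qquad \mu\geq0,\qquad w\mu=0 .
\end{equation}

For $\Psi\equiv1$ this is the classical obstacle problem. If $V$ is smooth, then $\mu$ is bounded and $w\in C^{1,1}$, by Frehse \cite{F}. By Caffarelli \cite{C77,C98}, at each free boundary point either $w$ blows up to a quadratic polynomial, or the free boundary is locally a smooth hypersurface. See \cite{CDM,Se} for the use of these facts in interaction problems.

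Anisotropic kernels came from dislocation theory. Mora, Rondi and Scardia \cite{MRS} found a one-dimensional equilibrium measure in a case where $\Psi$ has a zero. For $\Psi>0$ and quadratic $V$, in dimensions two and three, the equilibrium measure is uniform on an ellipsoid \cite{CM,CS,MM}; see also the survey \cite{M}. These results rest on explicit formulas. For general $V$ no such formula is available, and \eqref{eq:main} has no maximum principle. The closest work we know of, by Bullion-Gauthier and Xiao \cite{BX}, concerns the $L^2$-regularity of minimizers. To our knowledge, it has remained open whether $\Psi>0$ forces $\mu$ to be bounded.

The same question arises for vectorial obstacle problems. Let $\mathbb A$ be a constant, symmetric, positive definite tensor, let $e\in\R^m\setminus\{0\}$, and consider local minimizers $u:D\to\R^m$ of
\begin{equation}\label{eq:system}
\int_D\big(\mathbb A Du:Du+2F\cdot u\big)\,dx\qquad\text{under the constraint }u\cdot e\geq0 .
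\end{equation}
Then $w=u\cdot e$ locally solves \eqref{eq:main} with
\begin{equation}\label{eq:Psi-A}
\Psi(\xi)=|\xi|^2\,\mathbb A(\xi)^{-1}e\cdot e,
\end{equation}
where $\mathbb A(\xi)$ is the symbol of the system. A special case is the two membranes problem for different operators, whose optimal regularity was raised by Caffarelli, De Silva and Savin \cite{CDS}. For Bernoulli problems, De Philippis, Hirsch and Nahon \cite{DHN} recently showed that the optimal scalar regularity persists for all constant coefficient elliptic systems. We shall see that the analogous statement for obstacle problems is false, already in the plane. We shall also see that it is true when $\Psi$ is close to a constant.

Our starting point is the analysis of constraint maps by Figalli, Kim and Shahgholian \cite{FKS}. They split a map into a solution of a scalar obstacle problem and a remainder, whose top derivatives are singular integrals of a function that jumps across the free boundary. They bound these integrals with generalized Newtonian potentials, treating separately the scales at which the contact set is thin and those at which it is thick. We apply this scheme to \eqref{eq:main}. The new difficulty is that the singular integral enters the right-hand side of the obstacle problem, with no gain of derivatives.

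Several other ideas are borrowed. Following a quadratic part from scale to scale goes back to \cite{ALS,ASW}, and linearizing at half-space solutions without a maximum principle to \cite{A}. For the cancellation of even kernels on half-spaces, see \cite{MOV}. In the counterexample, the pair of reciprocal holomorphic factors is modeled on the L\'opez--Ros deformation \cite{LR}, and the surjectivity proof is a unique continuation argument of the type used in \cite{GSU}.

\medskip

The paper is arranged as follows. Section \ref{sec:main} contains the statements and an informal account of the proofs. Section \ref{sec:prelim} fixes the notation and gives an $L^p$-estimate. Weak anisotropy is treated in Section \ref{sec:weak}. The counterexamples are built in Section \ref{sec:ex}, which can be read independently. A multiplier estimate used there is proved in Appendix \ref{app:mult}.

\section{Main results}\label{sec:main}

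We fix $\sigma\in(0,1)$. A potential $V$ is called \emph{confining} if it is continuous on $\R^n$ and $V(x)/\log|x|\to+\infty$ at infinity.

\begin{defn}\label{def:sol}
Let $D\subset\R^n$ be open and $V\in C^{2,\sigma}_{loc}(D)$. We call $(w,\mu)$ a solution in $D$ if $\mu\in L^2(\R^n)$ is nonnegative with compact support, and \eqref{eq:main} holds a.e.\ in $D$.
\end{defn}

\subsection{Weak anisotropy}

\begin{thm}\label{thm:C11}
There are $N=N(n)$ and $\e_0=\e_0(n,\sigma)>0$ with the following property. If $\|\Psi-1\|_{C^N(\partial B_1)}\leq\e_0$ and $(w,\mu)$ is a solution in $D$, then
$$
\mu\in L^\infty_{loc}(D)\qquad\text{and}\qquad w\in C^{1,1}_{loc}(D).
$$
Moreover, every even Fourier multiplier of degree zero, smooth away from the origin, maps $\mu$ into $L^\infty_{loc}(D)$.
\end{thm}

The half-space solutions \eqref{eq:half} show that $w$ need not be of class $C^2$. No sign condition on $\Delta V$ is required, here or in the next theorem.

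\begin{thm}\label{thm:FB}
In the setting of Theorem \ref{thm:C11}, let $x_0\in D\cap\partial\{w>0\}$. Then $r^{-2}w(x_0+rx)$ converges as $r\to0$, and one of the following holds.
\begin{enumerate}[(i)]
\item The limit is $c\,(x\cdot\nu)_+^2$ with $c>0$, $|\nu|=1$, and $\partial\{w>0\}$ is a $C^{1,\sigma}$-graph near $x_0$.
\item The limit is a nonnegative quadratic form, possibly zero, and $\int|y-x_0|^{-n}\mu(y)\,dy<\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:weak}
Assume $\|\Psi-1\|_{C^N(\partial B_1)}\leq\e_0$.
\begin{enumerate}[(i)]
\item The equilibrium measure of every confining $V\in C^{2,\sigma}_{loc}(\R^n)$ has bounded density.
\item If $\Psi$ is given by \eqref{eq:Psi-A} and $F\in C^{0,\sigma}$, then local minimizers of \eqref{eq:system} are of class $C^{1,1}_{loc}$.
\end{enumerate}
\end{cor}

\subsection{Strong anisotropy}

For a positive definite symmetric matrix $a$, let $\Gamma_a$ be the fundamental solution of $-\operatorname{div}(aD\,\cdot\,)$. We use kernels of the form
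\begin{equation}\label{eq:W-sum}
W=\sum_{j=1}^m\Gamma_{a_j},\qquad \Psi(\xi)=\sum_{j=1}^m\frac{|\xi|^2}{a_j\xi\cdot\xi}.
\end{equation}
For these, $\Psi$ is analytic and strictly positive, and $W>0$ if $n\geq3$. Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and set
$$
I_+:=\left[-\tfrac{\pi}{12},\tfrac{\pi}{12}\right]+\tfrac{2\pi}{3}\Z .
$$

\begin{thm}\label{thm:ex}
There is $s_0\in(0,\frac12)$ such that, for all $n\geq2$ and $s\in[0,s_0)$, some kernel \eqref{eq:W-sum} admits a solution in $B_1$, with $V$ real analytic in $B_1$, of the form
$$
w=r^{2-s}G(\theta),\qquad \mu=r^{-s}f(\theta)\qquad\text{in }B_1.
$$
Here $f$ is bounded, $\inf_{I_+}f>0$ and $G=0$ on $I_+$, while $f=0$ and $G>0$ outside $I_+$.
\end{thm}

For $s>0$ the density is unbounded. For $s=0$ it is bounded, but the alternative of Theorem \ref{thm:FB} fails. This answers both questions of the introduction.

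\begin{cor}\label{cor:ex}
Let $n\geq2$ and $s\in(0,s_0)$, and let $a_j$ and $W$ be given by Theorem \ref{thm:ex}.
\begin{enumerate}[(i)]
\item There is a confining $V$, real analytic near the origin, whose equilibrium measure is not in $L^{2/s}$ in any neighborhood of the origin. If $n=2$, one can take $V\in C^\infty(\R^2)$.
\item The energy $\sum_j\int a_jDu_j\cdot Du_j\,dx$, under the constraint $u_1+\dots+u_m\geq0$, has a nonzero local minimizer in $\R^n$ that is homogeneous of degree $2-s$. It is not of class $C^{1,\alpha}$ for any $\alpha>1-s$.
\end{enumerate}
\end{cor}

\begin{rem}
The numbers $\e_0$, $s_0$ and $m$ are not explicit. In particular, for the dislocation kernel $-\log|x|+\alpha x_1^2/|x|^2$ of \cite{CM}, we obtain boundedness for small $|\alpha|$, and not in the whole range $|\alpha|<1$.
\end{rem}

\subsection{Heuristic discussion}

Let $T$ be the operator with multiplier $\Psi$, and put $S:=T-I$. Since $\Delta w=\Delta V-T\mu$, and $D^2w=0$ a.e.\ on $\{w=0\}$, problem \eqref{eq:main} splits as
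\begin{equation}\label{eq:split}
\Delta w=g\chi_{\{w>0\}},\qquad \mu=g\chi_{\{w=0\}},\qquad g:=\Delta V-S\mu .
\end{equation}
Around a contact point, each dyadic annulus can change $g$ by a factor $1+O(\e_0)$. The issue is whether these changes add up.

They do not when the contact set is close to a half-space, because the kernel of $S$ is even. When the contact set is thin, it lies near the null space of the quadratic part of $w$. Its mass then makes this quadratic part rounder as the scale decreases, which can happen only by a bounded amount. For weak anisotropy, the classification of global solutions to the scalar problem shows that these are the only two regimes.

For strong anisotropy a third regime appears. We find an explicit quadratic solution whose contact set consists of three sectors. An even kernel need not cancel on such a cone, and a small change of $\Psi$ makes the density grow by a fixed factor at each scale.

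\section{Preliminary analysis}\label{sec:prelim}

\subsection{Notation and terminology}

In this section and the next,
$$
p:=2n,\qquad \beta:=\frac\sigma2,\qquad \gamma:=\frac{1+\sigma}2 ,\qquad \|h\|_r:=\Big(\fint_{B_r}|h|^p\Big)^{1/p},
$$
and $[\,\cdot\,]_\sigma$ is the H\"older seminorm on $\R^n$. Constants $C$ depend only on $n$ and $\sigma$, unless we say otherwise.

Multiplying $\Psi$ and $\mu$ by reciprocal constants, we assume that $\Psi$ has mean one on $\partial B_1$, and that $\|\Psi-1\|_{C^N}\leq\e$ for a small $\e>0$. Then $S$ is the principal value convolution with the even kernel $K:=-\Delta W$, $x\neq0$. Let $\Gamma$ be the Newtonian kernel. We fix $N$ so large that
\begin{equation}\label{eq:small}
|D^k(W-\Gamma)(x)|\leq C\e|x|^{2-n-k},\qquad \|S\|_{L^q\to L^q}\leq C\e
\end{equation}
for $1\leq k\leq5$ (also $k=0$ if $n\geq3$) and $\frac{p}{p-1}\leq q\leq p$. When we speak of a solution in a ball, $V$ is understood to be defined on $\R^n$, and so is $w$. We measure a pair of functions by
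$$
\cN_r(v,\rho):=\sup_{R\geq r}\Big(\frac rR\Big)^\gamma\Big(\|R^{-2}v(R\,\cdot)\|_{L^2(B_1)}+\|\rho(R\,\cdot)\|_{H^{-2}(B_1)}\Big).
$$

For $P=(\kappa,\nu,t)$ with $\kappa>0$, $|\nu|=1$ and $t\in\R$, the \emph{half-space solution} is
\begin{equation}\label{eq:half}
w_P:=\frac{\kappa\Psi(\nu)}2(x\cdot\nu-t)_+^2,\qquad \mu_P:=\kappa\chi_{\{x\cdot\nu<t\}}=\kappa-\frac{\Delta w_P}{\Psi(\nu)}.
\end{equation}
The last expression shows that, for $\kappa,\kappa'\leq3$ and $t,t'\geq-2$,
\begin{equation}\label{eq:lip}
\cN_1(w_P-w_{P'},\mu_P-\mu_{P'})\leq C|P-P'|.
\end{equation}
We shall use the following weak form of $\Delta v=F-T\rho$, which ignores additive constants:
\begin{equation}\label{eq:weak}
\int (v\Delta\vp+\rho\, T\vp)=\int F\vp\qquad\text{for all }\vp\in C_c^\infty(\R^n)\text{ with }\int\vp=0 .
\end{equation}
Here $T\vp\in L^1\cap L^2$, so $\rho\in L^2+L^\infty$ is allowed. A solution satisfies \eqref{eq:weak} with $F=\Delta V$. The pair $(w_P,\mu_P)$ satisfies it with $F=0$. Indeed, $\Psi$ is constant on $\R\nu\setminus\{0\}$, so the integral of $T\vp$ over a hyperplane normal to $\nu$ is $\Psi(\nu)$ times that of $\vp$.

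\subsection{Known results}

\begin{thm}[\cite{C77,C98}]\label{thm:caff}
Let $U\geq0$ solve $\Delta U=\chi_{\{U>0\}}$ in $\R^n$, with $U(0)=0$. Then $U$ is convex and $U\leq C|x|^2$. If $|\{U=0\}|>0$, then either $U$ vanishes near the origin, or $\varrho^{-2}U(\varrho x)\to\frac12(x\cdot\nu)_+^2$ locally uniformly as $\varrho\to0$, for some unit vector $\nu$.
\end{thm}

We also use Frostman's characterization; see \cite{Se}, and \cite{M} for anisotropic kernels. Suppose that $\Psi>0$, that $W>0$ if $n\geq3$, and that $V$ is confining. Then \eqref{eq:energy} has a unique minimizer $\mu$. It has compact support and finite energy, and after a constant is added to $V$ one has $w\geq0$ a.e.\ and $w=0$ $\mu$-a.e. Conversely, by convexity, a compactly supported probability measure with $w\geq0$ everywhere and $w=0$ on its support is the minimizer.

\subsection{An $L^p$-estimate}

Fix $\zeta\in C_c^\infty(B_3;[0,1])$ with $\zeta=1$ in $B_2$.

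\begin{lem}\label{lem:loc}
Assume \eqref{eq:weak}, with $\cN_1(v,\rho)\leq1$ and $[F]_\sigma\leq1$. Then
$$
-\Delta v=T(\zeta\rho)+b\quad\text{in }B_1,\qquad \sup_{B_1}|b|\leq C,\qquad \osc_{B_1} b\leq C(\e+[F]_\sigma).
$$
\end{lem}

\begin{proof}
By \eqref{eq:weak}, the identity holds with
$$
b(x)=c+F(0)-F(x)+\int\big(K(x-y)-K(y)\big)(1-\zeta(y))\rho(y)\,dy
$$
for some constant $c$. Split the integral by a smooth dyadic partition of unity. By \eqref{eq:small}, the piece with $|y|\approx R$ is at most $C\e R^{\gamma-1}$, and these bounds are summable. Finally $|c|\leq C$, because $\Delta v$ and $T(\zeta\rho)$ are bounded in $H^{-2}(B_1)$.
\end{proof}

\begin{lem}\label{lem:Lp}
Let $(w,\mu)$ be a solution in $B_1$ with $\cN_1(w,\mu)+[\Delta V]_\sigma\leq1$. If $\e$ is small, then $\|\mu\|_{L^p(B_{1/2})}+\|w\|_{W^{2,p}(B_{1/2})}\leq C$.
\end{lem}

\begin{proof}
Since $\mu\geq0$, we have $\|\zeta\mu\|_{L^1}\leq C$. Let $\Lambda:=\{w=0\}\cap B_1$. By Lemma \ref{lem:loc}, $\mu=-\chi_\Lambda(S(\zeta\mu)+b)$ in $B_1$. Hence, for $\phi\in C_c^\infty(B_1)$,
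$$
(I+\chi_\Lambda S)(\phi\mu)=\chi_\Lambda\big([S,\phi](\zeta\mu)-\phi b\big).
$$
The kernel of the commutator is $O(|x-y|^{1-n})$, and it vanishes unless $x$ or $y$ lies in $\supp\phi$. So if $\mu$ is bounded in $L^q$ near $\supp\phi$, with $1\leq q\leq n$, the right-hand side is bounded in $L^{\tilde q}$, where $\frac1{\tilde q}=\frac1q-\frac1{2n}$. By \eqref{eq:small}, the Neumann series for $(I+\chi_\Lambda S)^{-1}$ converges in both $L^2$ and $L^{\tilde q}$. Thus $\phi\mu$ is bounded in $L^{\tilde q}$. Starting from $q=1$, we reach $\|\mu\|_{L^p(B_{3/4})}\leq C$ in $2n-1$ steps. The bound on $w$ follows from Lemma \ref{lem:loc} and the Calder\'on--Zygmund estimates.
\end{proof}

\begin{rem}\label{rem:norm}
Let $(w,\mu)$ be a solution in $D$, and let $B_{3d}(x_0)\Subset D$. The part of $\mu$ outside $B_{2d}(x_0)$ has a smooth potential in that ball. We may move this potential into $V$, and then extend $V$ from $B_d(x_0)$ to $\R^n$. After scaling, Lemma \ref{lem:Lp} shows that $\mu\in L^p_{loc}(D)$ and $w\in C^1(D)$. If $x_0$ is a contact point, the same operations give a solution in $B_1$ with
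\begin{equation}\label{eq:norm}
w(0)=0,\qquad \supp\mu\subset\overline B_2,\qquad \|\mu\|_{L^p}+\|V\|_{C^{2,\sigma}(\R^n)}\leq1 .
\end{equation}
The scaling factors are uniform for $x_0$ in compact subsets of $D$.
\end{rem}

\section{Optimal regularity for weak anisotropy}\label{sec:weak}

\subsection{Comparison with the scalar problem}

Let $(w,\mu)$ be a solution in $B_1$ satisfying \eqref{eq:norm}, and let $g$ be as in \eqref{eq:split}. Set
$$
A(r):=D^2V(0)+\int_{|y|>r}D^2W(y)\mu(y)\,dy,\qquad \tau(r):=\tr A(r),
$$
$$
M(r):=\sup_{R\geq r}\Big(\frac rR\Big)^\gamma\|\mu\|_R .
$$
These are continuous functions of $r>0$.

\begin{lem}\label{lem:pot}
For all $r>0$, $r'\in[\frac r2,2r]$ and $|x|\leq r$,
\begin{gather}
|A(r)-A(r')|\leq CM(r),\qquad |\tau(r)-\tau(r')|\leq C\e M(r),\label{eq:pot-a}\\
\|g-\tau(r)\|_r\leq C\e M(r)+Cr^\sigma,\label{eq:pot-b}\\
|Dw(x)-A(r)x|\leq Cr\big(M(r)+r^\sigma\big).\label{eq:pot-c}
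\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{eq:pot-a} follow from \eqref{eq:small}. Since $\gamma<1$,
\begin{equation}\label{eq:tail}
\|\mu\|_{2r}+r\int_{|y|>2r}|y|^{-n-1}\mu(y)\,dy\leq CM(r).
\end{equation}
We have $\|S(\mu\chi_{B_{2r}})\|_r\leq C\e\|\mu\|_{2r}$, and $|K(x-y)-K(y)|\leq C\e r|y|^{-n-1}$ for $|y|>2r$. With \eqref{eq:pot-a} and \eqref{eq:tail}, this gives \eqref{eq:pot-b}. Next, $Dw(0)=0$, so
$$
Dw(x)=DV(x)-DV(0)+\int\big(DW(x-y)-DW(-y)\big)\mu(y)\,dy .
$$
By H\"older's inequality and $p>n$, the integral over $B_{2r}$ is at most $Cr\|\mu\|_{2r}$. For $|y|>2r$ the bracket equals $D^2W(y)x+O(r^2|y|^{-n-1})$. This gives \eqref{eq:pot-c}.
\end{proof}

We first set aside the scales at which $g$ is small. With the convention $\sup\emptyset=0$, define
$$
r_0:=\sup\{r>0:\ |\tau(r)|\geq\e^{-1}r^\beta\}.
$$
Since $|\tau(r)|\leq C(1+r^{-1/2})$, we have $r_0\to0$ uniformly as $\e\to0$. In particular, we may assume $r_0<1$.

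\begin{lem}\label{lem:scalar}
If $\e$ is small, then $M(r)\leq C\e^{-1}r^\beta$ for $r_0<r\leq4$. For $0<r\leq r_0$ and $R\geq1$,
\begin{gather}
r^\sigma\leq2\e\tau(r),\qquad M(Rr)+|A(Rr)|\leq CR^\sigma\tau(r),\label{eq:sc-a}\\
\|g-\tau(r)\|_{Rr}\leq C\e R^\sigma\tau(r).\label{eq:sc-b}
\end{gather}
\end{lem}

\begin{proof}
Let $\omega(r):=\sup_{R\geq r}(r/R)^\beta|\tau(R)|$. By \eqref{eq:split} and \eqref{eq:pot-b},
$$
\|\mu\|_R\leq|\tau(R)|+C\e M(R)+CR^\sigma
$$
for $R\leq1$, and this is trivial for $R>1$. Multiply by $(r/R)^\gamma$, take the supremum over $R\geq r$, and absorb the middle term. We obtain
\begin{equation}\label{eq:M-om}
M(r)\leq2\omega(r)+Cr^\sigma\qquad\text{for all }r>0.
\end{equation}
This proves the first assertion.

Let $r\leq r_0$. Then $\omega(r)\geq\e^{-1}r^\beta\geq\e^{-1}r^\sigma$, and hence $M(r)\leq3\omega(r)$. The supremum defining $\omega(r)$ is attained at some $\varrho\in[r,r_0]$, and $\omega(\varrho)=|\tau(\varrho)|$. By \eqref{eq:pot-a}, $|\tau|\geq(1-C\e)|\tau(\varrho)|$ on $[\varrho/2,\varrho]$. As $2^\beta(1-C\e)>1$, the maximality of $\varrho$ forces $r>\varrho/2$. Therefore $|\tau(r)|\geq\omega(r)/2$.

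To find the sign of $\tau(r)$, let $G_r\geq0$ be the Green function of $B_r$ with pole at the origin. Since $\Delta w\leq g$, H\"older's inequality and \eqref{eq:pot-b} give
$$
0\leq\fint_{\partial B_r}w\leq\int_{B_r}G_r\,g\leq\frac{r^2}{2n}\big(\tau(r)+C\e\omega(r)\big).
$$
Thus $\tau(r)\geq\omega(r)/2$, which gives the first bound in \eqref{eq:sc-a}. The bound on $M(Rr)$ follows from \eqref{eq:M-om} and $\omega(Rr)\leq R^\beta\omega(r)$. By \eqref{eq:pot-c} and $w\geq0$ we have $A(r)\geq-C\tau(r)I$, and so $|A(r)|\leq C\tau(r)$. The remaining bounds follow by summing \eqref{eq:pot-a} over dyadic scales and using \eqref{eq:pot-b}.
\end{proof}

\subsection{Thin contact sets}

For a small $\eta>0$, define
$$
r_1:=\sup\{r\in(0,r_0]:\ M(r)\geq\eta\,\tau(r)\}.
$$

\begin{lem}\label{lem:thin}
There is $\eta=\eta(n,\sigma)$ such that, if $\e$ is small and $r_1<r_0$, then $\tau\leq2\tau(r_0)$ on $(r_1,r_0]$, and
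$$
\int_{r_1<|y|<r_0}|y|^{-n}\mu(y)\,dy\leq C\tau(r_0).
$$
\end{lem}

\begin{proof}
Write $\hat y=y/|y|$ and $d(r):=r^{-1}\fint_{\partial B_r}\mu$. By \eqref{eq:small} and the formula for $D^2\Gamma$, for a.e.\ $r$,
$$
A'(r)=\frac1r\fint_{\partial B_r}\big(I-n\,\hat y\otimes\hat y+O(\e)\big)\mu(y),\qquad |\tau'(r)|\leq C\e\,d(r).
$$
Let $r\in(r_1,r_0)$. We have $Dw(y)=0$ wherever $\mu(y)>0$. At such points of $\partial B_r$, \eqref{eq:pot-c} and \eqref{eq:sc-a} give $|A(r)\hat y|\leq C(\eta+\e)\tau(r)$. Since also $|A|\leq C\tau$,
$$
\Big(\frac{|A|^2}{\tau^2}\Big)'=\frac{2A:A'}{\tau^2}-\frac{2|A|^2\tau'}{\tau^3}\geq\big(2-C(\eta+\e)\big)\frac d\tau\geq\frac d\tau ,
$$
if $\eta$ and $\e$ are small. As $|A|^2/\tau^2$ is bounded, $\int_{r_1}^{r_0}d/\tau\leq C$. Hence $\log\tau$ varies by at most $C\e$ on $(r_1,r_0]$, and both assertions follow.
\end{proof}

From now on $\eta$ is fixed.

\subsection{Thick contact sets}

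We first show that, not far below the scale $r_1$, the solution is close to a half-space solution.

\begin{lem}\label{lem:flat}
Let $\delta>0$. If $\e$ is small, depending on $n$, $\sigma$ and $\delta$, and if $r_1>0$, then there are $r_2\in[\e r_1,r_1]$ and $P=(1,\nu,t)$ with $t\geq0$ such that
$$
\cN_1\Big(\frac{w(r_2\,\cdot)}{r_2^2\,\tau(r_1)}-w_P,\ \frac{\mu(r_2\,\cdot)}{\tau(r_1)}-\mu_P\Big)\leq\delta .
$$
\end{lem}

\begin{proof}
Suppose this fails along a sequence with $\e_k\to0$. Let $w_k$, $\mu_k$, $g_k$ be the corresponding functions $r_1^{-2}w(r_1\cdot)$, $\mu(r_1\cdot)$, $g(r_1\cdot)$, each divided by $\tau(r_1)$. By Lemma \ref{lem:scalar} and \eqref{eq:pot-c},
\begin{equation}\label{eq:growth}
R^{-2}\sup_{B_R}|w_k|+\|\mu_k\|_R\leq CR^\sigma\quad(R\geq1),\qquad g_k\to1\text{ in }L^p_{loc}.
\end{equation}
Along a subsequence, $w_k\to U$ in $C^1_{loc}$ and $\mu_k\rightharpoonup\mu_\infty$ in $L^p_{loc}$. Since $r_1\to0$, we have $U\geq0$, $U(0)=0$, $\Delta U=1-\mu_\infty$ and $U\mu_\infty=0$ in $\R^n$. Hence $\mu_\infty=\chi_{\{U=0\}}$.

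We claim that $|\{U=0\}|>0$. Otherwise $\mu_k=g_k\chi_{\{w_k=0\}}\rightharpoonup0$. Then $\chi_{\{w_k=0\}}\to0$ in $L^1_{loc}$, and so $\mu_k\to0$ in $L^p_{loc}$. By \eqref{eq:growth} and $\gamma>\sigma$, this contradicts $M(r_1)\geq\eta\tau(r_1)$.

By Theorem \ref{thm:caff}, we can now fix $\varrho\in(0,1)$, $\nu$ and $t\geq0$ so that $v:=\varrho^{-2}U(\varrho\,\cdot)-\frac12(x\cdot\nu-t)_+^2$ satisfies $\cN_1(v,-\Delta v)\leq\delta/2$. Here we take $t$ large if $U$ vanishes near the origin, and $t=0$ otherwise. The convergence above controls bounded radii in $\cN_1$, and \eqref{eq:growth} controls large radii. So the conclusion holds with $r_2=\varrho r_1$ for large $k$, a contradiction.
\end{proof}

The next two statements do not assume \eqref{eq:norm}.

\begin{lem}\label{lem:improve}
There are $\theta,\delta_0\in(0,\frac14)$ and $C_0$, depending only on $n$ and $\sigma$, such that the following holds for $\e,\delta\in(0,\delta_0]$. Let $(w,\mu)$ be a solution in $B_1$ with $w(0)=0$, and assume
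\begin{equation}\label{eq:flat}
\cN_1(w-w_P,\mu-\mu_P)\leq\delta,\qquad[\Delta V]_\sigma\leq\delta_0\delta,
\end{equation}
where $\kappa\in[\frac12,2]$ and $t\geq-1$. Then there is $P'$ with $|P'-P|\leq C_0\delta$ and $t'\geq-\theta$ such that $\cN_\theta(w-w_{P'},\mu-\mu_{P'})\leq\theta^\sigma\delta$.
\end{lem}

\begin{proof}
The constants $\theta$ and $C_0$ are determined below. Suppose the assertion fails along a sequence with $\delta_0\to0$. We may assume $P_k\to(\kappa,\nu,t)$ with $t\in[-1,\infty]$. By Lemma \ref{lem:Lp}, $w_k\to\frac\kappa2(x\cdot\nu-t)_+^2$ uniformly near the origin, so $t\geq0$. Put
$$
v_k:=\frac{w_k-w_{P_k}}{\delta_k},\qquad\rho_k:=\frac{\mu_k-\mu_{P_k}}{\delta_k}.
$$
By Lemma \ref{lem:loc}, $-\Delta v_k=T_k(\zeta\rho_k)+b_k$ in $B_1$. Along a subsequence, $b_k$ converges uniformly to a constant $c$ with $|c|\leq C$.

\smallskip\noindent\emph{Step 1: Compactness.} For $\phi\in C_c^\infty(B_1)$ we have, in $\R^n$,
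$$
-\Delta(\phi v_k)=T_k(\phi\rho_k)+E_k,\qquad E_k:=[\phi,T_k](\zeta\rho_k)+\phi b_k-2D\phi\cdot Dv_k-v_k\Delta\phi .
$$
Since $|\Psi_k(\xi)-\Psi_k(\xi')|\leq C(1+|\xi-\xi'|)/(1+|\xi|)$, the commutator is uniformly bounded from $H^{-2}$ to $H^{-1}$. So $\|E_k\|_{H^{-1}}\leq C_\phi$. Apply $T_k^{-1}$ and test with $\phi v_k$:
$$
\frac12\int|D(\phi v_k)|^2-\int\phi^2\rho_kv_k\leq C_\phi\|\phi v_k\|_{H^1}.
$$
In $B_1$ we have $-\delta_k^2\rho_kv_k=\mu_kw_{P_k}+\mu_{P_k}w_k\geq0$. It follows that
\begin{equation}\label{eq:cacc}
\|\phi v_k\|_{H^1}+\|\phi\rho_k\|_{H^{-1}}+\delta_k^{-2}\int\phi^2(\mu_kw_{P_k}+\mu_{P_k}w_k)\leq C_\phi .
\end{equation}
Along a subsequence, $(v_k,\rho_k)\to(v,\rho)$ in $L^2_{loc}\times H^{-2}_{loc}(B_1)$, with $v\in H^1_{loc}(B_1)$ and $\rho=-\Delta v-c$.

\smallskip\noindent\emph{Step 2: The limit.} Let $\ell:=x\cdot\nu-t$. By the last term in \eqref{eq:cacc}, $v_k\to0$ in $L^1_{loc}(B_1\cap\{\ell<0\})$ and $\rho_k\to0$ in $L^1_{loc}(B_1\cap\{\ell>0\})$. Hence $v=0$ in $\{\ell<0\}$, and $\Delta v=-c$ in $\{\ell>0\}$.

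If $t<\frac14$, expand $v$ at the point $t\nu$ from the side $\{\ell>0\}$, where $|x-t\nu|\leq|x|$. Boundary regularity gives $\alpha\in\R$ and $z\perp\nu$, with $|\alpha|+|z|\leq C$, such that
\begin{equation}\label{eq:taylor}
|v-Q|\leq C|x|^3\quad\text{in }B_{1/4},\qquad Q:=\ell_+\big(\alpha+z\cdot x-\tfrac c2\ell_+\big).
\end{equation}
If $t\geq\frac14$, this holds trivially with $\alpha=0$ and $z=0$.

\smallskip\noindent\emph{Step 3: New parameters.} Let
$$
P_k':=\Big(\kappa_k-c\,\delta_k,\ \frac{\nu_k+\delta_kz/\kappa}{|\nu_k+\delta_kz/\kappa|},\ t_k-\frac{\alpha\delta_k}\kappa\Big).
$$
Then $|P_k'-P_k|\leq C_0\delta_k$, with $C_0$ independent of $\theta$, and $t_k'\geq-\theta$ for large $k$. Differentiate \eqref{eq:half} in $P$, and use $\Psi_k\to1$ in $C^1$. We find
$$
\delta_k^{-1}(w_k-w_{P_k'},\,\mu_k-\mu_{P_k'})\to\big(v-Q,\,-\Delta(v-Q)\big)\quad\text{in }L^2\times H^{-2}(B_{1/2}).
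$$
For this pair, consider the sum of norms in the definition of $\cN_\theta$. By \eqref{eq:taylor} it is at most $CR+o(1)$ for $\theta\leq R\leq\frac14$. By \eqref{eq:flat} and \eqref{eq:lip} it is at most $CR^\gamma$ for $R\geq\frac14$. Hence
$$
\cN_\theta(w_k-w_{P_k'},\mu_k-\mu_{P_k'})\leq(C\theta^\gamma+o(1))\delta_k,
$$
with $C$ independent of $\theta$. Choosing $\theta$ with $C\theta^\gamma\leq\frac12\theta^\sigma$, we reach a contradiction.
\end{proof}

\begin{prop}\label{prop:thick}
There is $\delta_1=\delta_1(n,\sigma)\in(0,\delta_0]$ such that, if the hypotheses of Lemma \ref{lem:improve} hold with $\delta=\delta_1$ and $\kappa=1$, then there is $P_*$ with $|P_*-P|\leq\frac12$, $t_*\geq0$, and
\begin{equation}\label{eq:expansion}
\cN_r(w-w_{P_*},\mu-\mu_{P_*})\leq Cr^\sigma\qquad\text{for all }r\in(0,1].
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:improve} successively to $(\theta^{-2j}w(\theta^j\cdot),\mu(\theta^j\cdot))$, with $\delta=\theta^{j\sigma}\delta_1$. In the original variables, this gives $P_j$ with $t_j\geq-\theta^j$ and
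$$
|\kappa_{j+1}-\kappa_j|+|\nu_{j+1}-\nu_j|+\theta^{-j}|t_{j+1}-t_j|\leq C\delta_1\theta^{j\sigma}.
$$
For small $\delta_1$ the total change is at most $\frac12$, so the iteration never stops. Let $P_*:=\lim P_j$, and apply \eqref{eq:lip} at each scale $\theta^j$.
\end{proof}

\subsection{Proofs of the regularity results}

We now fix $\e$ so small that all of the above applies, with $\delta=\delta_1$ in Lemma \ref{lem:flat}. By \eqref{eq:sc-a}, the rescaled solution in that lemma has $[\Delta V]_\sigma\leq C\e$. So for small $\e$ it satisfies the hypotheses of Proposition \ref{prop:thick}. Constants may now depend on $\e$. Lemmas \ref{lem:scalar} and \ref{lem:thin} give
\begin{equation}\label{eq:dini}
\sup_{r>r_1}M(r)+\int_{|y|>r_1}|y|^{-n}\mu(y)\,dy\leq C,
\end{equation}
and $\tau(r_1)\leq C$ if $r_1>0$.

\begin{proof}[Proof of Theorem \ref{thm:C11}]
Let $H$ be a smooth even kernel of degree $-n$ with mean zero on $\partial B_1$. Assume \eqref{eq:norm}. We claim that
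\begin{equation}\label{eq:claim}
\fint_{B_r}\mu+\Big|\int_{|y|>r}H\mu\,dy\Big|\leq C_H\qquad\text{for all }r>0 .
\end{equation}
If $r_1=0$, this follows from \eqref{eq:dini}. If $r_1>0$, it follows from \eqref{eq:dini} for $r\geq r_2/2$, because $r_2\geq\e r_1$. For the smaller scales, Proposition \ref{prop:thick} gives, after scaling back, some $P$ with $\kappa\leq C$ and $t\geq0$ such that
$$
\|(\mu-\mu_P)(R\,\cdot)\|_{H^{-2}(B_1)}\leq C(R/r_2)^\sigma\qquad\text{for }R\leq r_2 .
$$
As $\mu\geq0$, this bounds the averages in \eqref{eq:claim}.

Take a radial $\phi\in C_c^\infty(B_1\setminus \overline B_{1/4})$ with $\sum_{j\in\Z}\phi(2^jy)=1$ for $y\neq0$, and put $H_R:=H\phi(\cdot/R)$. Then $|\int H_R(\mu-\mu_P)|\leq C_H(R/r_2)^\sigma$. The integral $\int H_R\mu_P$ vanishes if $R\leq t$. For $R>t$ it is at most $C_Ht/R$ in absolute value, because the even function $H_R$ has integral zero over $\{x\cdot\nu<0\}$. Both bounds are summable over $R=2^{-j}r_2$, $j\geq0$. The errors between sharp and smooth truncations are controlled by the averages of $\mu$. This proves \eqref{eq:claim}.

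By Remark \ref{rem:norm}, \eqref{eq:claim} holds at all contact points, locally uniformly in $D$. So $\mu$ and $\mathrm{p.v.}\,H*\mu$ are locally bounded a.e.\ on the contact set. Let now $w(x)>0$, with $x$ close to the contact set. Place the origin at a nearest contact point, and set $r=|x|$. Then $\mu=0$ in $B_r(x)$, and
$$
\Big|H*\mu(x)-\int_{|y|>2r}H\mu\,dy\Big|\leq C_H\fint_{B_{2r}}\mu+C_Hr\int_{|y|>2r}|y|^{-n-1}\mu\,dy ,
$$
which is bounded by \eqref{eq:claim}. Away from the contact set $H*\mu$ is smooth. Every multiplier in the statement acts as $c\mu+\mathrm{p.v.}\,H*\mu$ for some such $H$. The entries of $D^2(W*\mu)$ are of this form, so $w\in C^{1,1}_{loc}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FB}]
Assume $x_0=0$ and \eqref{eq:norm}. If $r_1=0$, then $\int|y|^{-n}\mu<\infty$ by \eqref{eq:dini}. Hence $A(r)$ has a limit $A$, and $\fint_{B_r}\mu\to0$. Since $\mu$ is bounded, $M(r)\to0$. By \eqref{eq:pot-c}, $w=\frac12Ax\cdot x+o(|x|^2)$, which is (ii).

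If $r_1>0$, then after scaling we have an expansion \eqref{eq:expansion} at the origin. Divide by $\kappa_*$, and rescale quadratically by a small factor $r$. A translation of length at most one increases $\cN_1$ by at most a constant factor. So Proposition \ref{prop:thick} applies at every contact point $x\in B_1$, with $P=(1,\nu_*,t_*/r-x\cdot\nu_*)$. It gives an expansion centered at $x$, with parameters $(\kappa_x,\nu_x,t_x)$.

Suppose $t_*>0$, and take $r<t_*/2$. Then $t_x>0$ for all these $x$, so the blow-ups of $\mu$ at $x$ converge weakly to a positive constant. Thus no ball contained in $\{w>0\}$ touches the contact set in $B_1$. This forces $w=0$ in $B_{1/2}$, which is impossible. Hence $t_*=0$, and the blow-up is as in (i). For the same reason, $t_x=0$ at every free boundary point $x\in B_1$.

Let $x,y$ be two such points, with $d:=|x-y|$ small. Their half-space solutions differ by at most $Cd^{2+\sigma}$ in quadratic mean over $B_{2d}(x)$. It follows that
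$$
|\nu_x-\nu_y|\leq Cd^\sigma,\qquad|\nu_x\cdot(y-x)|\leq Cd^{1+\sigma}.
$$
By Whitney's extension theorem, the free boundary near the origin is contained in a $C^{1,\sigma}$-graph with normal $\nu_*$ at the origin. The two sides of this graph, in a small ball, are connected and contain no free boundary point. By \eqref{eq:expansion}, the upper side meets $\{w>0\}$ and the lower side meets $\{\mu>0\}$. So $w>0$ above the graph and $w=0$ below it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
(i) It suffices to show that $\mu\in L^2$; compare \cite{BX}. Let $\phi_h$ be a radial mollifier at scale $h$ with $\widehat\phi\geq0$. By Frostman's conditions, $\int(w-w*\phi_h)\,d\mu\leq0$. Therefore
\begin{align*}
\frac1{(2\pi)^n}\int\frac{\Psi(\xi)}{|\xi|^2}\big(1-\widehat\phi(h\xi)\big)|\widehat\mu|^2\,d\xi
&\leq\iint(W-W*\phi_h)(x-y)\,d\mu\,d\mu\\
&\leq\int(V*\phi_h-V)\,d\mu\leq C_Vh^2 .
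\end{align*}
The first inequality is Parseval's identity after a further mollification, which is removed by Fatou's lemma and the finiteness of the energy. Dividing by $h^2$ and letting $h\to0$, we get $\int\Psi|\widehat\mu|^2<\infty$.

(ii) The constraint is convex, so the usual difference quotient argument gives $u\in W^{2,2}_{loc}$. Then $-\operatorname{div}(\mathbb ADu)+F=\mu e$, with $0\leq\mu\in L^2_{loc}$ and $(u\cdot e)\mu=0$. Let $\mathcal G$ be the fundamental matrix of the system. In a ball $B\Subset D$, Schauder theory gives $u-\mathcal Ge*(\mu\chi_B)\in C^{2,\sigma}_{loc}(B)$. So $(u\cdot e,\mu\chi_B)$ is a solution in $B$. The entries of $D^2\mathcal G$ have even multipliers of degree zero, and Theorem \ref{thm:C11} applies.
\end{proof}

\section{Unbounded solutions}\label{sec:ex}

No smallness is assumed from now on, and the letters fixed in Section \ref{sec:prelim} are released. We work in the plane until the last subsection.

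\subsection{An equation on the circle}

For a function $f$ on $\R/2\pi\Z$, we write $\widehat f_k$ for its Fourier coefficients, $\langle f\rangle$ for its mean, and
$$
f^e(\theta):=\tfrac12\big(f(\theta)+f(\theta+\pi)\big),\qquad f^o:=f-f^e .
$$
The operator $|D|$ has multiplier $|k|$. For $s\in[0,\frac12]$, let $\cD_s$ be the operator with multiplier
$$
d_k(s):=2\epsilon_k\,\frac{\Gamma\big(\frac{|k|+2-s}2\big)}{\Gamma\big(\frac{|k|+s}2\big)},\qquad
\epsilon_k:=\begin{cases}-1&\text{if $k$ is negative and odd},\\ 1&\text{otherwise},\end{cases}
$$
where $\Gamma$ is Euler's function. Note that $d_k(0)=\epsilon_k|k|$, so
\begin{equation}\label{eq:D0}
\cD_0f=|D|f^e-i(f^o)'.
\end{equation}
By \cite[Chapter IV, Theorem 4.1]{SW} and $(-i)^{|k|}=\epsilon_k(-i)^k$, the Fourier transform of $r^{-s}f(\theta)$ at $\xi=|\xi|e^{i\omega}\neq0$ is
\begin{equation}\label{eq:FT}
2^{1-s}\pi\,|\xi|^{s-2}\,(\cD_sf)\big(\omega-\tfrac\pi2\big).
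\end{equation}
By continuity, this holds in the sense of distributions for all $f\in L^2$, and also for $s=0$.

Let $\mu=r^{-s}f(\theta)$, $w=r^{2-s}G(\theta)$ and $\psi(\theta):=\Psi(e^{i(\theta+\pi/2)})$. By \eqref{eq:FT}, we have $\widehat w=\Psi\widehat\mu/|\xi|^2$ away from the origin as soon as
\begin{equation}\label{eq:circle}
\cD_sh=\psi\,\cD_sf,\qquad G''+(2-s)^2G=-h .
\end{equation}

We call a function \emph{symmetric} if it is real, even in $\theta$, and $\frac{2\pi}3$-periodic. Set
$$
I_-:=I_++\pi=I_++\tfrac\pi3,\qquad I:=I_+\cup I_-,\qquad J:=\R\setminus I .
$$
A symmetric function is determined by its values on $[0,\frac\pi3]$. This interval consists of $[0,\frac\pi{12}]\subset I_+$, $(\frac\pi{12},\frac\pi4)\subset J$ and $[\frac\pi4,\frac\pi3]\subset I_-$.

Let $h$ be bounded and symmetric, with $h=0$ on $I_+$. With $\lambda:=2-s$, define the symmetric function $G$ by
\begin{equation}\label{eq:G}
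G(\theta):=-\frac1\lambda\int_0^\theta\sin\big(\lambda(\theta-\vartheta)\big)h(\vartheta)\,d\vartheta,\qquad0\leq\theta\leq\tfrac\pi3 .
\end{equation}
It vanishes on $I_+$. It solves the second equation in \eqref{eq:circle} on the whole circle exactly when $G'(\frac\pi3)=0$, that is, when
\begin{equation}\label{eq:fit}
\langle h\,\kappa_s\rangle=0 .
\end{equation}
Here $\kappa_s$ is the symmetric function equal to $0$ on $I_+$ and to $\cos(\lambda(\frac\pi3-\theta))$ on $(\frac\pi{12},\frac\pi3]$.

\subsection{A quadratic solution with three sectors}

\begin{prop}\label{prop:base}
There are a smooth, positive, even, $\frac\pi3$-periodic function $\psi_0$, and bounded symmetric functions $f_0$, $h_0$, such that:
\begin{enumerate}[(i)]
\item $\cD_0h_0=\psi_0\cD_0f_0$ and $\langle h_0\kappa_0\rangle=0$;
\item $f_0=0$ outside $I_+$, and $\inf_{I_+}f_0>0$;
\item $h_0=0$ on $I_+$, and $h_0=-1$ on $J$;
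\item the function $G_0$ given by \eqref{eq:G}, with $\lambda=2$, is positive on $[\frac\pi4,\frac\pi3]$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Two reciprocal holomorphic functions.} The map $Z(z):=\frac12+\frac2\pi\arctan z$ sends the unit disk conformally onto the strip $\{0<\Re\zeta<1\}$. We regard boundary values as functions of $\theta$ through $z=e^{6i\theta}$. Then $\Re Z=\chi_I$. For $a\in[0,2]$ and $\delta\in(0,1)$, let
$$
\phi(\zeta):=-a\,e^{\delta\zeta^2},\qquad\Phi_\pm(\zeta):=\int_0^\zeta e^{\pm\phi},\qquad q_\pm:=\Re(\Phi_\pm\circ Z).
$$
The functions $q_\pm$ are even and $\frac\pi3$-periodic. Since $\phi$ is real on the imaginary axis, $q_\pm=0$ on $J$. On $I$, where $Z=1+ib$, we have
\begin{equation}\label{eq:q}
q_\pm=\int_0^1\Re e^{\pm\phi(x+ib)}\,dx=\exp\big(\mp a\,e^{-\delta b^2}\big)+O(\sqrt\delta),
\end{equation}
because $|\phi'|\leq C\sqrt\delta$ in the strip.

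Near $z=\pm i$, $|\operatorname{Im}Z|$ grows logarithmically, while $\phi$ has Gaussian decay. So $\phi\circ Z$ is smooth on the closed disk, and vanishes to infinite order at $\pm i$. Write its boundary values as $u+iv$, and set
$$
\psi_0:=e^{-2u}.
$$

If a function in the Hardy space $H^2$ has real part $q$ on the circle, its derivative in $\theta$ is $q'+i|D|q$. The chain rule inside the disk therefore gives, in the sense of distributions,
$$
q_\pm'+i|D|q_\pm=e^{\pm(u+iv)}\big(\chi_I'+i|D|\chi_I\big).
$$
The measure $\chi_I'$ is carried by $\partial I$, where $u=v=0$. Hence
$$
q_\pm'=\chi_I'\mp e^{\pm u}(\sin v)|D|\chi_I,\qquad|D|q_\pm=e^{\pm u}(\cos v)|D|\chi_I,
$$
and so
\begin{equation}\label{eq:recip}
|D|q_-=\psi_0|D|q_+,\qquad(2\chi_I-q_-)'=\psi_0\,q_+' .
\end{equation}

\smallskip\noindent\emph{Step 2: The equation.} Define
$$
f_0:=q_+\chi_{I_+},\qquad h_0:=-\chi_J+(q_--2)\chi_{I_-}.
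$$
Then (iii) holds, and (ii) follows from \eqref{eq:q} for small $\delta$. Let $\varsigma$ be a smooth function equal to $\pm1$ near $I_\pm$. We have
$$
f_0^e=\tfrac12q_+,\quad f_0^o=\tfrac12\varsigma q_+,\quad h_0^e=\tfrac12q_--1,\quad h_0^o=\tfrac12\varsigma(2\chi_I-q_-).
$$
By \eqref{eq:D0} and \eqref{eq:recip}, $\cD_0h_0=\psi_0\cD_0f_0$.

\smallskip\noindent\emph{Step 3: Choice of $a$ and $\delta$.} By \eqref{eq:q}, $h_0\to e^a-2$ in $L^1(I_-)$ as $\delta\to0$, uniformly in $a$. The function $\kappa_0$ has integral $\frac14$ over each of $(\frac\pi{12},\frac\pi4)$ and $(\frac\pi4,\frac\pi3)$. Therefore
$$
\int_0^{\pi/3}h_0\kappa_0\,d\theta\to\tfrac14(e^a-3).
$$
For small $\delta$, the intermediate value theorem gives $a=a_\delta$ with $\langle h_0\kappa_0\rangle=0$, and $a_\delta\to\log3$.

On $[\frac\pi{12},\frac\pi4]$ we have $G_0=\frac12\sin^2(\theta-\frac\pi{12})$. So $G_0(\frac\pi4)=\frac18$ and $G_0'(\frac\pi4)=\frac{\sqrt3}4$. On $[\frac\pi4,\frac\pi3]$, as $\delta\to0$, $G_0$ converges uniformly to the solution of $G''+4G=-1$ with these data. This solution is
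$$
\tfrac{\sqrt3}4\cos\big(2(\tfrac\pi3-\theta)\big)-\tfrac14\geq\tfrac18 .
$$
Hence (iv) holds once $\delta$ is fixed small enough.
\end{proof}

\subsection{Lowering the homogeneity}

Let $X$ be the space of symmetric $L^2$-functions that vanish outside $I_+$. Let $Y$ be the space of real, even, $\frac\pi3$-periodic functions of class $C^4$. Denote by $\cC$ the set of those elements of $Y$ that are finite sums of reciprocals of positive definite quadratic forms in $(\cos\theta,\sin\theta)$. If $\psi\in\cC$, then $\Psi$ has the form \eqref{eq:W-sum}.

\begin{rem}\label{rem:dense}
Every positive $\psi\in Y$ lies in the closure of $\cC$. Indeed, its Abel means converge in $C^4$, and they are integrals of the Poisson kernels
$$
\frac{1-\varrho^2}{1-2\varrho\cos2(\theta-\vartheta)+\varrho^2}
$$
against a positive weight. The denominators are positive definite quadratic forms. It remains to take Riemann sums, and to average over the symmetries of $Y$. In particular, $\cC$ spans a dense subspace of $Y$.
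\end{rem}

For $(\psi,f,c)\in Y\times X\times\R$, define $h=h_s(\psi,f,c)$ by
\begin{equation}\label{eq:h}
\widehat h_0:=c,\qquad\widehat h_k:=\sum_j\frac{d_j(s)}{d_k(s)}\,\widehat\psi_{k-j}\,\widehat f_j\quad(k\neq0).
\end{equation}
Only indices $j$ with the parity of $k$ contribute, so $h$ is symmetric. The following lemma is proved in Appendix \ref{app:mult}.

\begin{lem}\label{lem:mult}
The bilinear map $(\psi,f)\mapsto h_s(\psi,f,0)-\psi f$ is bounded from $Y\times X$ to $H^1$, uniformly in $s\in[0,\frac12]$. As a map into $C^0$, it is continuous in $s$ with respect to the operator norm.
\end{lem}

\begin{prop}\label{prop:perturb}
There is $s_0\in(0,\frac12)$ such that, for each $s\in[0,s_0)$, system \eqref{eq:circle} has a symmetric solution with $\psi\in\cC$, with $h$ bounded, and with $f$ and $G$ as in Theorem \ref{thm:ex}.
\end{prop}

\begin{proof}
With $h=h_s(\psi,f,c)$, consider
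$$
\cF_s(\psi,f,c):=\big(h\chi_{I_+},\ \langle\psi\cD_sf\rangle-d_0(s)c,\ \langle h\kappa_s\rangle\big)\in X\times\R^2 .
$$
A zero of $\cF_s$ gives $h=0$ on $I_+$, $\cD_sh=\psi\cD_sf$, and \eqref{eq:fit}. By Lemma \ref{lem:mult}, $\cF_s$ and its differential are jointly continuous in all variables, including $s$. By Proposition \ref{prop:base}, $\cF_0$ vanishes at $(\psi_0,f_0,\langle h_0\rangle)$. Let $L$ be its differential at this point.

\smallskip\noindent\emph{Step 1: $L$ is onto.} By Lemma \ref{lem:mult}, the first component of $L$ acts on $X$ as multiplication by $\psi_0$ plus a compact operator. So the range of $L$ is closed, and $L(X)$ already has finite codimension. Let $(\rho_1,\alpha,\beta)\in X\times\R^2$ be orthogonal to the range, and put $\rho:=\rho_1+\beta\kappa_0$. Varying $c$ and using $d_0(0)=0$, we get $\langle\rho\rangle=0$. So there is an even, $\frac\pi3$-periodic $\Theta\in H^1$ with
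$$
|D|\Theta=\rho^e,\qquad\langle\Theta\rangle=\alpha .
$$

Now vary $\psi$ by a smooth $\dot\psi\in Y$ supported in $J$. Then $\dot\psi\,\cD_0f_0=\frac12\dot\psi|D|q_+$ is $\pi$-periodic, and orthogonality reads $\langle\Theta\,\dot\psi\,|D|q_+\rangle=0$. On $J$ we have $|D|q_+<0$, because $q_+\geq0$ vanishes there and the kernel of $|D|$ is negative off the diagonal. Hence $\Theta=0$ on $J$.

On $(\frac\pi{12},\frac\pi4)$ we have $\kappa_0(\theta+\pi)=\cos2\theta$. Thus, on this interval,
$$
\Theta'+i|D|\Theta=i\rho^e=\tfrac{i\beta}2\cos\big(2\theta-\tfrac\pi3\big).
$$
Multiply the two outer expressions by $e^{2i\theta}$. Both become boundary values of $H^2$-functions of $e^{i\theta}$. They agree on an arc, so they agree in the disk. The first vanishes at the center, and the second does so only if $\beta=0$. Therefore $\beta=0$, and $\Theta'+i|D|\Theta\equiv0$. Since $\Theta=0$ on $J$, we get $\alpha=0$ and $\rho^e=0$. Finally, $\rho_1=2\rho^e=0$ on $I_+$, because $I_+$ and $I_++\pi$ are disjoint. So $L$ is onto.

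\smallskip\noindent\emph{Step 2: A zero with $\psi\in\cC$.} By Remark \ref{rem:dense}, there are $\psi_1,\dots,\psi_l\in\cC$ such that $L$ is still onto when $\dot\psi$ is restricted to their span. This restriction is a Fredholm operator, so it is an isomorphism on a complement of its kernel. Fix $\e>0$ such that $\psi_*:=\psi_0-\e\sum_i\psi_i$ is positive.

Apply the implicit function theorem with parameters $(s,\tilde\psi)$ near $(0,\psi_*)$. It gives $(t_1,\dots,t_l,f,c)$, depending continuously on the parameters and equal to $(0,\dots,0,f_0,\langle h_0\rangle)$ at $(0,\psi_*)$, such that
$$
\cF_s(\psi,f,c)=0,\qquad\psi:=\tilde\psi+\sum_i(\e+t_i)\psi_i .
$$
By Remark \ref{rem:dense}, we may take $\tilde\psi\in\cC$ as close to $\psi_*$ as we wish. For small $s$ we then have $|t_i|<\e$, and so $\psi\in\cC$.

\smallskip\noindent\emph{Step 3: The signs.} Let $(s,\tilde\psi)\to(0,\psi_*)$. By Lemma \ref{lem:mult}, $h-\psi f\to h_0-\psi_0f_0$ uniformly. Since $h=0$ on $I_+$ and $f=0$ elsewhere, both $f\to f_0$ and $h\to h_0$ uniformly. So, for parameters close enough to $(0,\psi_*)$, we have $\inf_{I_+}f>0$, and $h<0$ on $J$. By \eqref{eq:G}, the latter gives $G>0$ on $(\frac\pi{12},\frac\pi4]$. On $[\frac\pi4,\frac\pi3]$, $G$ is uniformly close to $G_0$, and hence positive.
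\end{proof}

\subsection{Proofs of the counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take $\psi$, $f$, $G$ from Proposition \ref{prop:perturb}. They define matrices $a_j$ as in \eqref{eq:W-sum}, and functions $\mu=r^{-s}f$ and $w=r^{2-s}G$ on $\R^2$. Let $u_j$ be a tempered solution of
\begin{equation}\label{eq:uj}
-\operatorname{div}(a_jDu_j)=\mu .
\end{equation}
After a linear change of variables, $u_j$ is found by separation of variables. If $s>0$, then $2-s$ is not an integer, and we take $u_j=r^{2-s}G_j(\theta)$ with $G_j\in W^{2,\infty}$. If $s=0$, a logarithmic term may be needed.

By \eqref{eq:circle} and \eqref{eq:W-sum}, $\widehat w=\sum_j\widehat u_j$ away from the origin. So $w-\sum_ju_j$ is a polynomial, and by homogeneity
\begin{equation}\label{eq:sum}
w=\sum_ju_j\qquad\text{if }s>0 .
\end{equation}
If $n\geq3$, extend all functions as constants in $x_3,\dots,x_n$, and extend $a_j$ by the identity. Each $u_j-\Gamma_{a_j}*(\mu\chi_{B_1})$ solves the homogeneous equation in $B_1$. Hence $V:=w-W*(\mu\chi_{B_1})$ is real analytic there, and $(w,\mu\chi_{B_1})$ is the required solution.
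\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(ii) Let $v-u$ have compact support, with $\sum_jv_j\geq0$. By convexity, \eqref{eq:uj} and \eqref{eq:sum}, the energy of $v$ exceeds that of $u$ by at least
$$
2\int\mu\sum_j(v_j-u_j)=2\int\mu\sum_jv_j\geq0 .
$$

(i) Multiplying $\mu$ and $V$ by the same constant preserves \eqref{eq:main}, so we may ignore the total mass. The potential $w-W*(\mu\chi_{B_1})+(|x|-1)_+^2$ is confining and analytic in $B_1$. The measure $\mu\chi_{B_1}$ satisfies Frostman's conditions for it, and $\mu^{2/s}\geq cr^{-2}$ on three sectors. This proves the first assertion.

Let now $n=2$. We first check that $f$ is smooth on the closed arcs $I_+$. Equation \eqref{eq:uj} reads $\alpha_jG_j''+\ell_j=-f$. Here $\alpha_j>0$ is analytic in $\theta$, and $\ell_j$ is linear in $(G_j,G_j')$ with analytic coefficients. On $I_+$ we have $\sum_jG_j''=0$, and hence
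$$
f=-\frac{\sum_j\ell_j/\alpha_j}{\sum_j1/\alpha_j}.
$$
So $(G_j)$ solves a regular linear system of ordinary differential equations there, and $f$ extends smoothly past the endpoints.

Inside each of the three sectors, choose a compact convex set that agrees with the sector in $B_1$ and has smooth boundary away from the origin. Let $E$ be their union, and set $U:=W*(\mu\chi_E)$. We claim that every point has a neighborhood with a smooth function $V$ such that
\begin{equation}\label{eq:local}
U+V\geq0,\qquad U+V=0\ \text{ on }E .
\end{equation}
In $B_1$ take $V=w-U$. In the interior of $E$ take $V=-U$, and outside $E$ take $V=|x|^2-U$.

Near a point of $\partial E\setminus\{0\}$, let $\tilde\mu>0$ be a smooth extension of $\mu|_E$. Let $d$ be the signed distance to $\partial E$, and $\nu=Dd$. Solving the Cauchy problem in formal powers of $d$ and using Borel's lemma, we find smooth functions
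$$
z_j=\frac{\tilde\mu}{2a_j\nu\cdot\nu}\,d^2+O(d^3)
$$
such that $\operatorname{div}(a_jDz_j)-\tilde\mu$ vanishes to infinite order on $\partial E$. Then $\Gamma_{a_j}*(\mu\chi_E)-z_j\chi_{\R^2\setminus E}$ solves an elliptic equation with smooth right-hand side, so it is smooth. Thus $V:=\sum_jz_j\chi_{\R^2\setminus E}-U$ is smooth and satisfies \eqref{eq:local} near that point.

Conditions \eqref{eq:local} are preserved by convex combinations. So a partition of unity gives $V\in C^\infty(\R^2)$ that satisfies them everywhere, equals $w-U$ near the origin, and equals $|x|^2-U$ near infinity. This $V$ is confining, and its equilibrium measure is $\mu\chi_E$, up to the normalization of the mass.
\end{proof}

\appendix

\section{An estimate for the multipliers}\label{app:mult}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
Uniformly in $s\in[0,\frac12]$, we have $|d_0|\leq C$, and $|d_k|$ is comparable to $|k|^{1-s}$ for $k\neq0$. Moreover,
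$$
\frac{d_{k+2}}{d_k}=\frac{d_{-k-2}}{d_{-k}}=\frac{k+2-s}{k+s}\qquad(k\geq1).
$$
We claim that, for $k\neq0$ and $k-j$ even,
\begin{equation}\label{eq:ratio}
\Big|\frac{d_j}{d_k}-1\Big|\leq C\,\frac{(1+|k-j|)^2}{|k|}.
\end{equation}
If $|k-j|\geq|k|/2$, this follows from $|d_j/d_k|\leq C(1+|k-j|)$. Otherwise $j$ and $k$ have the same sign, and $d_j/d_k$ is a product of $|k-j|/2$ factors of the form $1+O(1/|k|)$.

Let $E_s:=h_s(\psi,f,0)-\psi f$. Its mean is $-\langle\psi f\rangle$. By \eqref{eq:h} and \eqref{eq:ratio}, for $k\neq0$,
$$
|k|\,|(\widehat{E_s})_k|\leq C\|\psi\|_{C^4}\sum_j\frac{|\widehat f_j|}{(1+|k-j|)^2}.
$$
Young's inequality gives $\|E_s\|_{H^1}\leq C\|\psi\|_{C^4}\|f\|_{L^2}$.

Now let $\|\psi\|_{C^4}\leq1$ and $\|f\|_{L^2}\leq1$. The modes $|k|>k_0$ contribute at most $Ck_0^{-1/2}$ to $\|E_s\|_{C^0}$. For each of the other modes, the series in $j$ converges uniformly in $(s,\psi,f)$, and each ratio $d_j/d_k$ is continuous in $s$. This proves the second assertion.
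\end{proof}

\end{document}
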